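\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\E{{\mathbb E}}
\def\pE{\widetilde{\mathbb E}}
\def\PROB{{\mathbb P}}
\def\I{{\mathbb I}}
\def\R{{\mathbb R}}
\def\G{{\cal G}}
\def\V{{\cal V}}
\def\eps{\varepsilon}
\newcommand{\KL}{\operatorname{KL}}

\begin{document}
\title{Agnostic tree density estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a sample from an arbitrary density $f$ in $d$ variables, we seek a tree density that is nearly as close to $f$ as the best one. We give a polynomial-time estimate whose squared Hellinger error is within a factor $B^{O(1)}$ of the best tree density with edge odds ratios at most $B$, up to an arbitrarily small additive term. The tree is unknown, and the factor does not depend on the dimension, the degrees, the marginals or the alphabet. For finite alphabets with transition probabilities bounded below, we obtain $L_1$ error $O(\eps\log(1/\eps))$ when the best error is at most $\eps$. Without a bound on the odds ratios the problem is intractable: it is NP-hard to distinguish an optimal $L_1$ error near $0$ from one near its maximum, $2$. This confirms a suspicion of Gy\"orfi, Kontorovich and Weiss, and shows that an almost polynomial dependence on $B$ is necessary.
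\end{abstract}

\begin{IEEEkeywords}
density estimation; tree identification; misspecification; semidefinite programming; hardness of approximation
\end{IEEEkeywords}

\section{Introduction}

Tree densities are usually fitted to data whose distribution is not a tree. Chow and Liu \cite{CL} showed that the best fit in Kullback--Leibler divergence is given by a maximum weight spanning tree. Liu et al.\ \cite{Liu} analyzed a nonparametric version of their method when the bivariate marginals are bounded above and below, a condition known as the strong density assumption. Gy\"orfi, Kontorovich and Weiss \cite{GKW} estimated the KL-optimal tree density without that assumption.

As pointed out in \cite{GKW}, the $L_1$ distance is the more natural criterion for choosing the tree. It was set aside there because it appeared to be computationally hard and no efficient approximation algorithm was known. The choice of criterion matters. Let $f$ be uniform on $\{0,1\}^d$, except that a small fraction $\eps$ of its mass is moved to $(1,\dots,1)$. A product density is within $2\eps$ of $f$. On any tree, however, the KL projection gives each child of a $1$ the value $1$ with probability $1/2+\eps/(1+\eps)$. Its $L_1$ error therefore exceeds an absolute constant once $d\gg\eps^{-2}$.

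This paper asks when a nearly optimal tree density, in $L_1$ or Hellinger distance, can be found in polynomial time.

\subsection*{Formal setup.}

Densities are on $\R^d$, or on $[k]^d$ with counting measure, where $d,k\ge2$. Put
\[
\|f-g\|=\int|f-g|,\qquad H^2(f,g)=\int(\sqrt f-\sqrt g)^2 .
\]
Then $H^2\le\|f-g\|\le2H$, and $f(E)\le2g(E)+2H^2(f,g)$ for every event $E$. Subscripts denote marginals, and $\mu(F)$ is the integral of $F$ against $\mu$.

Spanning trees on $V=\{1,\dots,d\}$ are rooted at $d$, and $\pi(v)$ is the parent of $v$. A \emph{tree density} on $T$ has the form
\[
g(x)=\prod_{v}g_v(x_v\mid x_{\pi(v)}),
\]
where the root has a fictitious parent with a single value. We call $g_v(\cdot\mid a)$ a \emph{row}. As in \cite{GKW}, $f_T$ is the tree density whose rows are the conditional densities of $f$.

For an integer $B\ge2$, let $\G_B(T)$ consist of the tree densities on $T$ with
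\begin{equation}\label{odds}
g_{uv}(a,b)\,g_{uv}(a',b')\le B\,g_{uv}(a,b')\,g_{uv}(a',b)
\end{equation}
for all edges $uv$ of $T$ and all $a,a',b,b'$. Put $\G_B=\bigcup_T\G_B(T)$. This class contains the tree densities whose edge marginals lie in $[c_1,c_2]$ on a square, if $B\ge(c_2/c_1)^2$. It also contains all tree Ising models with couplings at most $(\log B)/4$ in absolute value, whatever their degrees and external fields. Condition \eqref{odds} restricts the densities with which we compete. The data are $n$ independent draws from an arbitrary $f$.

If computation is free, minimum distance estimates \cite{Yat} and $\rho$-estimators \cite{BBS} come within a constant factor of the best $L_1$ and Hellinger errors. For data from a discrete tree model, the Chow--Liu algorithm is efficient in both time and sample size \cite{DP,BGPV}. Efficient estimation with a dimension-free dependence on the misspecification goes back to \cite{DKKLMS,LRV}. For binary product distributions, error $O(\eps\log(1/\eps))$ was reached in \cite{ADKL}. Cheng et al.\ \cite{CDKS} treat binary Bayesian networks with a \emph{known} graph and probabilities bounded below. Diakonikolas et al.\ \cite{DKSS} treat Ising models under Dobrushin's condition, which bounds the total interaction at each vertex. Chow--Liu++ \cite{BBK} learns unknown zero-field Ising trees robustly, with a guarantee on low-order marginals. To our knowledge, no efficient dimension-free guarantee on the joint density was known for unknown trees, even for binary trees with transition probabilities in $[1/3,2/3]$.

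\subsection*{Paper overview and main results.}

Sections \ref{tree} and \ref{dens} construct, in polynomial time, a tree density $f_n$ such that for every $f$ on $[k]^d$
\[
\E H^2(f,f_n)\le B^{C}\Big(\inf_{g\in\G_B}H^2(f,g)+\delta\Big)
\]
(Theorem \ref{main}). Since the factor does not involve $k$, the result extends to densities on $\R^d$ (Corollary \ref{cont}). Theorem \ref{lone} gives a nearly linear $L_1$ bound when the rows are bounded below. Theorem \ref{hard} shows that without \eqref{odds} no nontrivial dimension-free guarantee is possible, unless NP${}={}$RP.

We use the sum-of-squares approach to robust estimation \cite{HL,KSS}, and the standard device of certifying a non-edge by a small separating set \cite{BMS}. Two further ingredients are needed. The first is a test that compares two models on different trees, using no common ordering of the variables (Proposition \ref{key}). The second is a rounding of fractional spanning trees that controls all edges at a vertex at once (Lemma \ref{round}). This is needed because a single rare value at a vertex may affect all of its neighbors.

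Throughout, $C$ denotes an absolute constant that may change from line to line, and $a\lesssim b$ means $a\le B^Cb$.

\section{The identification of a spanning tree}\label{tree}

Let the data lie in $[k]^d$, fix $\delta\in(0,1)$, and put $\rho=\delta/(dk)^2$. Half of the sample is used here and half in Section \ref{dens}. A \emph{state} is a pair $(v,a)\in V\times[k]$. The parameters $K$ and $1/\eta$ are fixed powers of $B$, chosen in the proofs of Propositions \ref{feas} and \ref{struct}.

\subsection*{Pruning.}
Let $\mu$ be the empirical measure of the half sample, and put
\[
\lambda_v(a)=\mu_v(a)+\rho,\qquad \lambda_S(z)=\prod_{v\in S}\lambda_v(z_v).
\]
While there are $u\ne v$ and $a,b$ with $\mu_{uv}(a,b)>32B\lambda_u(a)\lambda_v(b)$, delete the cell $\{x_u=a,x_v=b\}$ from $\mu$, without renormalizing, and update $\lambda$. From now on $\mu$ and $\lambda$ denote the final values. Note that $\sum_a\lambda_v(a)\le2$.

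\subsection*{The constraints.}
An \emph{index} at $v$ is a pair $\iota=(v,S)$ with $v\notin S\subset V$ and $|S|\le3$. It is \emph{valid} for a tree if $\pi(v)\in S$ or $v$ is the root. The unknowns are:
\begin{itemize}
\item a weight $w(x)\in[0,1]$ for each $x$ in the support of $\mu$;
\item a Boolean $\xi_{u,a}$ for each state, marking it as discarded;
\item for each index, a Boolean $e_\iota$ marking it as valid, and probability vectors $q_\iota(\cdot\mid z)$, $z\in[k]^S$, with $q_\iota(b\mid z)\le K\lambda_v(b)$;
\item numbers $m_v\in[0,1]$ and $c_{\iota,v'}\in[0,K]$, and a symmetric matrix $\Gamma$ with entries in $[-K,K]$ and blocks $\Gamma_{\iota\iota'}$.
\end{itemize}
Let $\Phi(x)=(\Phi_\iota(x))_\iota$ be the vector of normalized residuals,
\[
\Phi_\iota(x)_{z,b}=e_\iota\,\frac{\I_{\{x_S=z\}}\big(\I_{\{x_v=b\}}-q_\iota(b\mid z)\big)}{\sqrt{\lambda_S(z)\lambda_v(b)}} .
\]
Given $\kappa>0$, we impose the following for all states, and all indices $\iota,\iota'$ at distinct vertices $v,v'$. Here $|\cdot|$ is the Euclidean norm.
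\begin{gather}
\mu(1-w)\le\kappa,\qquad \sum_{u,a}\lambda_u(a)\xi_{u,a}\le\kappa,\qquad
\mu\big((1-w)\I_{\{x_u=a\}}\big)\le(\eta+\xi_{u,a})\lambda_u(a),\tag{C1}\\
|\mu(w\Phi_\iota)|^2\le m_v,\qquad\sum_vm_v\le\kappa,\tag{C2}\\
\mu(w\Phi\Phi^\top)\preceq\Gamma,\qquad\Gamma_{\iota\iota}\preceq KI,\qquad
\begin{pmatrix}c_{\iota,v'}I&\Gamma_{\iota\iota'}\\ \Gamma_{\iota'\iota}&c_{\iota',v}I\end{pmatrix}\succeq0,\qquad
\sum_{v'}c_{\iota,v'}\le K.\tag{C3}
\end{gather}
To describe the tree, add Boolean edge variables $y_{uv}=y_{vu}$. For non-root $v$, $u\ne v$ and $S\subset V\setminus\{u,v\}$ with $|S|\le2$, add a Boolean $\sigma_{v,u,S}$, which selects $S$ as a separator of $v$ from $u$. With $\iota=(v,S\cup\{u\})$, and $a,a'$ ranging over the values of $x_u$, impose
\begin{equation}\tag{C4}
\begin{gathered}
y_{uv}+\sum_S\sigma_{v,u,S}=1,\qquad \sigma_{v,u,S}\,\sigma_{v,u,S'}=0\quad(S\ne S'),\\
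\sigma_{v,u,S}(1-e_\iota)=0,\qquad\sigma_{v,u,S}\big(q_\iota(b\mid z,a)-q_\iota(b\mid z,a')\big)=0.
\end{gathered}
\end{equation}

\subsection*{The relaxation.}
A \emph{pseudo-expectation} is a linear functional $\pE$ on polynomials of degree at most $20$ in the unknowns, with $\pE1=1$ and the following properties whenever the degree permits:
\begin{itemize}
\item $\pE[hr]=0$ for each equation $h=0$ (including $t^2-t=0$ for Boolean $t$) and each polynomial $r$;
\item $\pE[g_1g_2r^2]\ge0$ if each $g_i$ is $1$ or comes from a scalar constraint $g_i\ge0$;
\item $\pE[r^\top Mr]\ge0$ for each matrix constraint $M\succeq0$ and each vector $r$ of polynomials.
\end{itemize}
An inequality between polynomials will mean that their difference is a sum of terms of these three types. It is then preserved by $\pE$.

Take the least $\kappa\in\{\delta,2\delta,4\delta,\dots\}\cap(0,1]$ for which (C1)--(C4) admit a pseudo-expectation with $(\pE y_e)_e$ in the spanning tree polytope. If there is none, return any tree. For each $\kappa$ this is a bounded semidefinite program of polynomial size, as the polytope has a polynomial-size extended formulation. We argue as if it were solved exactly. The ellipsoid method gives exponentially small error in polynomial time, and all coefficients in the inequalities below are polynomially bounded, so this error can be absorbed in $\delta$.

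\subsection*{Rounding.}
Put $\theta_e=1-\pE y_e$, and start from the graph of edges with $\theta_e\le1/12$. A \emph{thread} is a path, possibly closed, whose inner vertices have degree two and whose ends have degree at least three. Until no edges remain, apply the first applicable rule.
\begin{enumerate}
\item If some vertex has degree one, \emph{keep} its edge and remove that edge from the graph.
\item If some component is a cycle, discard one of its edges, chosen with probability proportional to $\theta_e$.
\item Take a thread with $\sum\theta_e>1/3$. Discard one of its edges other than the first and the last, chosen with probability proportional to $\theta_e$.
\end{enumerate}
By Lemma \ref{round} below, the procedure is well defined and the kept edges form a forest. Extend this forest arbitrarily to a spanning tree $T_n$.

\section{Estimating the tree density}\label{dens}

Prune the second half of the sample in the same way. Let $\iota(v)=(v,\{\pi(v)\})$, with parents taken in $T_n$, and let $\iota(d)=(d,\emptyset)$. For the least feasible $\kappa$ in the same grid, find a pseudo-expectation for (C1)--(C3) together with $e_{\iota(v)}=1$ for all $v$. If there is none, return any tree density. With $u=\pi(v)$, set
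\begin{equation}\label{rows}
\hat q_v(\cdot\mid a)=\frac{\pE\big[(1-\xi_{u,a})\,q_{\iota(v)}(\cdot\mid a)\big]}{\pE[1-\xi_{u,a}]}\qquad\text{if }\pE\xi_{u,a}\le1/2,
\end{equation}
and $\hat q_v(\cdot\mid a)=\pE q_{\iota(v)}(\cdot\mid a)$ otherwise. The fictitious parent of the root has $\lambda=1$ and $\xi=0$. The estimate is
\[
f_n(x)=\prod_v\hat q_v(x_v\mid x_{\pi(v)}).
\]

\section{Approximation guarantees and hardness}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for $n\ge(dk/\delta)^C$ and every density $f$ on $[k]^d$,
\[
\E H^2(f,f_n)\le B^C\Big(\inf_{g\in\G_B}H^2(f,g)+\delta\Big).
\]
The tree density $f_n$ is computed in time polynomial in $n$ and $\log B$.
\end{theorem}

The estimate does not need to know the value of the infimum. In $L_1$, the theorem gives the dimension-free bound
\[
\E\|f-f_n\|\lesssim\Big(\inf_{g\in\G_B}\|f-g\|+\delta\Big)^{1/2}.
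\]

For data in $\R^d$, map each coordinate to $(0,1)$ by the logistic function. This preserves $H$ and $\G_B$. On the unit cube, divide each coordinate into $k$ equal bins and regard $f_n$ as a histogram.

\begin{corollary}\label{cont}
Let $k\to\infty$ and $\delta\to0$ subject to $n\ge(dk/\delta)^C$. For every density $f$ on $\R^d$,
\[
\limsup_n\E H^2(f,f_n)\le B^C\inf_{g\in\G_B}H^2(f,g).
\]
If $f$ is on $[0,1]^d$, and $g$ is a tree density with $L$-Lipschitz edge marginals taking values in $[c_1,c_2]$, where $(c_2/c_1)^2\le B$, then
\[
\E H^2(f,f_n)\le B^C\big(H^2(f,g)+\delta+dL^2/k^2\big).
\]
\end{corollary}

A refinement step gives a nearly linear $L_1$ bound.

\begin{theorem}\label{lone}
Let $0<\eps<1/2$ and $B$ be given. Suppose that $\|f-P\|\le\eps$ for an unknown tree density $P$ on $[k]^d$ whose rows have all entries at least $1/B$. With sample size and time polynomial in $d$, $B$ and $1/\eps$, one can compute a tree density $\hat f$ such that, with probability at least $2/3$,
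\[
\|f-\hat f\|\le B^C\eps\log(1/\eps).
\]
\end{theorem}

In the next theorem, $f$ is given by a description from which it can be sampled, and its bivariate marginals tabulated, in polynomial time.

\begin{theorem}\label{hard}
(a) For every fixed $\gamma\in(0,1)$, it is NP-hard to distinguish
\[
\min_T\|f-f_T\|\le\gamma\qquad\text{from}\qquad\|f-g\|\ge2-\gamma\ \text{ for every tree density }g.
\]
This holds on $[k]^d$. It also holds for densities on $\R^d$ with bounded support whose univariate and bivariate marginals are $2$-Lipschitz.

(b) Let $0<c<1$. Unless NP${}={}$RP, no algorithm that runs in time polynomial in $d,k,B,1/\delta$ and returns a tree density satisfies the bound of Theorem \ref{main} with $O(2^{(\log B)^{1-c}})$ in place of $B^C$.
\end{theorem}

\begin{remark}
Part (a) covers the criterion $\|f-f_T\|$ of \cite{GKW} under the regularity conditions of that paper. Even for binary product distributions, which lie in $\G_2$, efficient statistical query algorithms cannot achieve a constant factor in $L_1$ \cite{DKS,ADKL}. This is why the constant factor of Theorem \ref{main} is stated in Hellinger distance.
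\end{remark}

\begin{remark}
The polynomials in our bounds have high degree, and we have not optimized them. We do not know whether the $L_1$ bound of Theorem \ref{lone} extends to all of $\G_B$. Theorem \ref{hard} uses growing alphabets, and it does not rule out estimates that are not tree densities.
\end{remark}

\section{Proof of Theorem \ref{main}}

The proof consists of five propositions. The four lemmas they use are at the end of the section.

Fix a tree $T$ and $P^0\in\G_B(T)$, and put $\eps=H^2(f,P^0)+\delta$. Since $H^2\le2$, any bound of the form $H^2\lesssim\eps$ is trivial unless $\eps\le B^{-C}$. We therefore assume $\eps\le B^{-C}$, with $C$ sufficiently large in terms of the exponents in $\eta$ and $K$.

\begin{prop}\label{prune}
With probability at least $1-\delta$, there are a product set $\Omega=\prod_v\Omega_v$ and a set $G\subset\Omega$ with the following properties. Call $(v,a)$ \emph{live} if $a\in\Omega_v$, and \emph{dead} otherwise. Put $P=P^0(\cdot\mid\Omega)$, $g=f\I_G$ and $\mu^G=\mu\I_G$.
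\begin{itemize}
\item[(i)] $H^2(f,P)$, $1-\mu(G)$ and $\sum_{\rm dead}\lambda_v(a)$ are all $\lesssim\eps$.
\item[(ii)] $\lambda_v(a)/2\le P_v(a)\le2\lambda_v(a)$ for live states.
\item[(iii)] If $(u,a)$ is live, $u\in S$ and $|S|\le3$, then $\mu(G^c\cap\{x_u=a\})$ and $\sum_{z:z_u=a}|\mu^G_S(z)-P_S(z)|$ are at most $\eta\lambda_u(a)$.
\item[(iv)] $g\le4P$ and $\sum_x(g-P)^2/P\lesssim\eps$. The marginals of $g$ and $\mu^G$ on at most eight coordinates differ entrywise by at most $\tau=\rho^{10}$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Omega^0=\{f\le4P^0\}$, so that $f(\Omega^0)\ge1-4\eps$. Consider the sets obtained from $[k]^d$ or from $\Omega^0$ by removing any family of two-coordinate cells and then fixing at most eight coordinates. There are at most $2^{C(dk)^2}$ such sets. By Hoeffding's inequality, with probability at least $1-\delta$ their empirical frequencies are all within $\tau$ of their probabilities. We work on this event.

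\emph{Little mass is pruned.} Let $A$ be the complement of the deleted cells. Call a deletion \emph{ordinary} if, at that time, both of its states satisfy $\lambda_v(a)\ge P^0_v(a)/2$. The set $E$ newly removed by an ordinary deletion has empirical mass above $32B\rho^2\ge2\tau$. By Lemma \ref{mix}(a),
\[
f(E)\ge16B\lambda_u(a)\lambda_v(b)\ge4BP^0_u(a)P^0_v(b)\ge4P^0(E).
\]
The union $R$ of these disjoint sets thus has $f(R)\ge4P^0(R)$. Hence $f(R)\le4\eps$ and $P^0(R)\le\eps$.

The function $r=(1-f\I_{R^c}/P^0)_+$ satisfies $P^0(r^2)\le5\eps$. Let $\Lambda$ be the set of states with $\E_{P^0}[r\mid X_v=a]>1/4$. By Lemma \ref{heavy}, its total $P^0$-weight $m$ is at most $320\eps$.

We claim that at all times $\lambda_v(a)\ge P^0_v(a)/2$ for $(v,a)\notin\Lambda$. Suppose this held at all earlier times. Then every point removed so far lies in $R$ or uses a state of $\Lambda$. The remaining $f$-mass of $\{x_v=a\}$ is therefore at least $P^0_v(a)(1-1/4-Bm)\ge P^0_v(a)/2$. Since $\rho\ge\tau$, the claim follows by induction. Consequently $f(A^c)\le f(R)+2m+2\eps\le C\eps$.

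\emph{The live states.} Put $f^A=f\I_A$, $\nu=f^A+P^0$ and $r'=|f^A-P^0|/\nu$. Then $\nu(r'^2)\le C\eps$, and the stopping rule gives $\nu_{uv}\le32B\nu_u\nu_v+CB\rho$. Let $t$ be a sufficiently small absolute multiple of $\eta$. Declare $(v,a)$ dead if
\[
\sum_{x:x_v=a}|f^A-P^0|>t\nu_v(a)\qquad\text{or}\qquad P^0_v(a)<\rho/t.
\]
States of the first kind have total $\nu$-weight $\lesssim\eps$ by Lemma \ref{heavy}. The others contribute at most $3dk\rho/t\lesssim\eps$. In particular, the total $P^0$-weight $m'$ of the dead states satisfies $Bm'\le t$.

Put $G=A\cap\Omega^0\cap\Omega$. Then $H^2(P^0,P)\le2m'$ and $f(G^c)\lesssim\eps$. Together with $\lambda_v\le f^A_v+2\rho$, this gives (i). On $G$ we have $f\le4P$, so $(f-P)^2/P\le9(\sqrt f-\sqrt P)^2$. Also $P(G^c)\lesssim\eps$. This gives (iv).

Finally, let $(u,a)$ be live, and sum over $\{x_u=a\}$. The sum of $|f^A-P^0|$ is at most $3tP^0_u(a)$. That of $|P-P^0|$ is at most $(B+2)m'P^0_u(a)$. That of $f^A-g$ is at most $(4t+4Bm')P^0_u(a)$, because $f^A\le\frac43|f^A-P^0|$ off $\Omega^0$ and $f^A\le4P^0$ on $\Omega^0$. All three are at most $CtP^0_u(a)$, and so are $\rho$ and $k^2\tau$. This gives (ii) and (iii).
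\end{proof}

Assume from now on that this event holds. By Lemma \ref{mix}, $P\in\G_B(T)$. For $\iota=(v,S)$ let $p_\iota(b\mid z)=P(X_v=b\mid X_S=z)$, where any dead symbol in $z$ is first replaced by a fixed live symbol of that coordinate. By Lemma \ref{mix}(a) and (ii),
\begin{equation}\label{comp}
\lambda_v(b)\lesssim p_\iota(b\mid z)\lesssim\lambda_v(b),\qquad\lambda_U(z')\lesssim P_U(z')\lesssim\lambda_U(z')
\end{equation}
for live $b$, for $|U|\le4$, and for $z'$ with live entries. The constants in \eqref{comp} do not depend on $\eta$. Let $\Phi^*$ be the residual vector obtained by taking $q=p$ and letting $e_\iota$ indicate validity for $T$.

\begin{prop}\label{feas}
For a suitable $K\lesssim1$ and some $\kappa^*\lesssim\eps$, this choice of $q$ and $e$, with $w=\I_G$ and $y$ the indicator of $T$, extends to a solution of (C1)--(C4) for every $\kappa\ge\kappa^*$.
\end{prop}

\begin{proof}
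Let $\xi$ indicate the dead states. Then (C1) follows from (i) and (iii). For (C4), if $u$ and $v$ are not adjacent, select the set consisting of $\pi(v)$ and the neighbor of $v$ on the path to $u$.

Put $\Gamma^*=4\E_P\Phi^*\Phi^{*\top}+I$. The vector $\Phi^*$ has at most $\rho^{-2}$ entries, each bounded by $\rho^{-2}$. By (iv), the matrices $\mu^G(\Phi^*\Phi^{*\top})$ and $g(\Phi^*\Phi^{*\top})$ differ in operator norm by at most $k^8\tau\rho^{-6}\le1$. Hence $\mu^G(\Phi^*\Phi^{*\top})\preceq\Gamma^*$.

For a valid $\iota=(v,S)$ and a vector $\omega$, we have $\langle\omega,\Phi^*_\iota\rangle=F-\E_P[F\mid X_S]$, where $F(z,b)=\omega_{z,b}/\sqrt{\lambda_S(z)\lambda_v(b)}$. By \eqref{comp}, its $L_2(P)$ norm is $\lesssim|\omega|$. Thus $\|\Gamma^*_{\iota\iota}\|_{\rm op}\lesssim1$. For $\iota'$ at $v'\ne v$, Lemma \ref{mix}(b) gives
\[
\|\Gamma^*_{\iota\iota'}\|_{\rm op}\le c_{\iota,v'}:=B^C\gamma(v',S\cup\{v\}),\qquad\sum_{v'}c_{\iota,v'}\lesssim1.
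\]
By symmetry the same norm is at most $c_{\iota',v}$. So (C3) and the bounds on the unknowns hold with some $K\lesssim1$.

Choose one index at each vertex, and let $\omega$ be supported on the chosen blocks. By (C3), $\omega^\top\Gamma^*\omega\le2K|\omega|^2$. Since $\E_P\Phi^*=0$, property (iv) and Cauchy--Schwarz give $|g(\langle\omega,\Phi^*\rangle)|\lesssim\sqrt\eps\,|\omega|$. Therefore
\[
\sum_v\max_S|g(\Phi^*_{(v,S)})|^2\lesssim\eps.
\]
Replacing $g$ by $\mu^G$ changes each entry by at most $k^4\tau\rho^{-2}\le\rho^6$, and (C2) follows.
\end{proof}

The next proposition compares any solution of the relaxation with $P$. Put
\[
\|r\|_v^2=\sum_b\frac{r(b)^2}{\lambda_v(b)},\qquad
h_\iota(z)=\|p_\iota(\cdot\mid z)-q_\iota(\cdot\mid z)\|_v^2,\qquad
\alpha_S(z)=\frac{\mu^G(w\I_{\{x_S=z\}})}{\lambda_S(z)}.
\]
The factor $\alpha_S(z)$, which is linear in $w$, measures how much of a cell the two solutions share. Weighting by it removes the need for lower bounds on cell probabilities.

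\begin{prop}\label{key}
Let $\pE$ be a pseudo-expectation for a system containing (C1)--(C3), with $\kappa\lesssim\eps$. Let each $\chi_\iota$ be $0$, $1$ or a Boolean unknown, with $\chi_\iota=0$ unless $\iota$ is valid for $T$. Suppose that the equations of the system give $\chi_\iota e_\iota=\chi_\iota$, and $\chi_\iota\chi_{\iota'}=0$ for distinct indices at the same vertex. Then
\[
D=\sum_{\iota=(v,S)}\chi_\iota\sum_z\lambda_S(z)\,\alpha_S(z)^2\,h_\iota(z)\qquad\text{satisfies}\qquad\pE D\lesssim\eps.
\]
\end{prop}

\begin{proof}
Define a vector $\omega$ of polynomials by
\[
(\omega_\iota)_{z,b}=\chi_\iota\,\alpha_S(z)\big(p_\iota(b\mid z)-q_\iota(b\mid z)\big)\sqrt{\lambda_S(z)/\lambda_v(b)},
\]
and put $F=\langle\omega,\Phi\rangle$ and $F^*=\langle\omega,\Phi^*\rangle$. Then $|\omega|^2=D$ and $(F-F^*)(x)=\sum_\iota\chi_\iota\alpha_S(x_S)h_\iota(x_S)$. Integrating against $w\mu^G$ gives
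\begin{equation}\label{four}
D=\mu(wF)-\mu^G(F^*)-\mu(\I_{G^c}wF)+\mu^G\big((1-w)F^*\big).
\end{equation}

We first bound the second moments of $F$ and $F^*$. For indices at distinct vertices, apply the block constraint in (C3) to the vector $(\chi_{\iota'}\omega_\iota,-\chi_\iota\omega_{\iota'})$. This gives
\[
2\omega_\iota^\top\Gamma_{\iota\iota'}\omega_{\iota'}\le c_{\iota,v'}\chi_{\iota'}|\omega_\iota|^2+c_{\iota',v}\chi_\iota|\omega_{\iota'}|^2 .
\]
Cross terms at the same vertex vanish. Also $1-\sum_S\chi_{(v,S)}$ is idempotent, hence a square. Summing over all pairs of indices yields
\[
\mu(wF^2)\le\omega^\top\Gamma\omega\le2KD.
\]
The same computation with $\Gamma^*$ gives $\mu^G(F^{*2})\le2KD$.

Let $t>0$. By (C2),
\[
\mu(wF)\le t|\omega|^2+\frac1{4t}\sum_\iota\chi_\iota|\mu(w\Phi_\iota)|^2\le tD+\frac\kappa{4t},
\]
and likewise $-\mu^G(F^*)\le tD+\kappa^*/(4t)$. From $\pm s\le ts^2+1/(4t)$ we get
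\[
-\mu(\I_{G^c}wF)\le2KtD+\frac{\mu(G^c)}{4t},\qquad\mu^G\big((1-w)F^*\big)\le2KtD+\frac{\kappa}{4t}.
\]
Insert these four bounds in \eqref{four}, take $t=1/(4+8K)$, and apply $\pE$.
\end{proof}

\begin{prop}\label{struct}
If the first half of the sample satisfies the conclusion of Proposition \ref{prune}, then
\[
\E\min_{P'\in\G_B(T_n)}H^2(f,P')\lesssim\eps,
\]
where the expectation is over the rounding.
\end{prop}

\begin{proof}
By Proposition \ref{feas}, the algorithm finds $\pE$ with $\kappa\lesssim\eps$. In this proof parents refer to $T$. Given a non-root $v$, write $u=\pi(v)$, $\sigma_S=\sigma_{v,u,S}$ and $\theta_v=\theta_{uv}$, and let $p_v(\cdot\mid a)$ be the rows of $P$. Apply Proposition \ref{key} with $\chi_{(v,S\cup\{u\})}=\sigma_S$ and all other $\chi_\iota$ zero. Dropping the subscripts of $\alpha$, $h$ and $p$, we obtain
\begin{equation}\label{J}
\sum_v\sum_a\lambda_u(a)J_v(a)\lesssim\eps,\qquad\text{where}\quad J_v(a)=\pE\sum_S\sigma_S\sum_z\lambda_S(z)\alpha(z,a)^2h(z,a)\ge0.
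\end{equation}
Fix live values $a,a'$ at $u$, and put $\Delta_v(a,a')=\|p_v(\cdot\mid a)-p_v(\cdot\mid a')\|_v^2$. Below, $z$ ranges over $\prod_{j\in S}\Omega_j$.

\emph{No separator hides a true edge.} Let $S'$ be the set of descendants of $v$ in $S$. By the Markov property, $p(b\mid z,a)$ is proportional to $p_v(b\mid a)\ell(b)$, where
\[
\ell(b)=P(X_v=b\mid X_{S'}=z_{S'})/P_v(b)\in[B^{-2},B^2]
\]
does not depend on $a$. So $p_v(\cdot\mid a)$ is obtained from $p(\cdot\mid z,a)$ by dividing by $\ell$ and normalizing. The normalizing constants for $a$ and $a'$ lie in $[B^{-2},B^2]$ and differ by $\lesssim\|p(\cdot\mid z,a)-p(\cdot\mid z,a')\|_v$. Since also $\|p(\cdot\mid z,a)\|_v\lesssim1$, we get $\Delta_v(a,a')\lesssim\|p(\cdot\mid z,a)-p(\cdot\mid z,a')\|_v^2$. By (C4),
\begin{equation}\label{edge}
\sigma_S\,\Delta_v(a,a')\lesssim\sigma_S\big(h(z,a)+h(z,a')\big).
\end{equation}

\emph{The values $a$ and $a'$ share many cells.} Write $\alpha=\alpha(z,a)$, let $\bar\alpha$ be its value at $w\equiv1$, and put $\beta=P_{S\cup\{u\}}(z,a)/(\lambda_S(z)\lambda_u(a))$. Primes denote the same quantities at $a'$. By \eqref{comp} and (iv), there are fixed powers $M$ and $1/c_0$ of $B$, not depending on $\eta$, such that
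\[
\bar\alpha,\bar\alpha',\beta,\beta'\le M,\qquad\sum_z\lambda_S(z)\beta\beta'\ge c_0.
\]
We choose $\eta=c_0/(B^3M)$, so that $\eta\le c_0/(8M)\le1/8$. From $(\bar\alpha-\alpha)(\bar\alpha'-\alpha')\ge0$,
\[
\alpha\alpha'\ge\beta\beta'-M\big(|\bar\alpha-\beta|+|\bar\alpha'-\beta'|+(\bar\alpha-\alpha)+(\bar\alpha'-\alpha')\big).
\]
By (iii) and (C1), this gives $\sum_z\lambda_S(z)\alpha\alpha'\ge c_0/2-M(\xi_{u,a}+\xi_{u,a'})$. Now use $s^2\ge2cs-c^2$ with $c=c_0/8$, and $\sum_z\lambda_S(z)\le4$. With $M'=4M/c_0$,
\begin{equation}\label{overlap}
\sum_z\lambda_S(z)\alpha^2\alpha'^2\ge\frac{c_0^2}{16}\big(1-M'(\xi_{u,a}+\xi_{u,a'})\big).
\end{equation}
Multiply \eqref{edge} by $\lambda_S(z)\alpha^2\alpha'^2$, sum over $z$ and $S$, and apply $\pE$. On the right use $\alpha^2,\alpha'^2\le M^2$. On the left use \eqref{overlap} and $\sum_S\sigma_S=1-y_{uv}$. With $\zeta_{u,a}=\pE\xi_{u,a}$, the result is
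\begin{equation}\label{frac}
\big(\theta_v-M'(\zeta_{u,a}+\zeta_{u,a'})\big)\Delta_v(a,a')\lesssim J_v(a)+J_v(a').
\end{equation}

\emph{The cost of rounding.} Put $\bar\zeta_u=\sum_aP_u(a)\zeta_{u,a}$. The live values $a'$ with $\zeta_{u,a'}\le2\bar\zeta_u$ have $P_u$-probability at least $1/2$. One of them, $a_v$, therefore has $J_v(a_v)\le2\sum_aP_u(a)J_v(a)$. Put $t(u,a)=2M'(\zeta_{u,a}+2\bar\zeta_u)$. By (C1) and (ii), $\sum_{u,a}\lambda_u(a)t(u,a)\lesssim\eps$. By \eqref{frac},
\begin{equation}\label{pay}
\theta_v\Delta_v(a,a_v)\lesssim J_v(a)+J_v(a_v)\qquad\text{if $(u,a)$ is live and }\theta_v>t(u,a).
\end{equation}
Let $\Lambda$ consist of the dead states, together with the states $(u,a)$ for which $T_n$ omits some edge $e\ni u$ with $\theta_e\le t(u,a)$. By Lemma \ref{round} and (i), $\E\sum_\Lambda\lambda_u(a)\lesssim\eps$.

Obtain $P'$ from $P$ by replacing every row at $v$ with $p_v(\cdot\mid a_v)$ whenever the edge $uv$ is missing from $T_n$. Under $P'$, the components of the forest $T\cap T_n$ are independent and its edges keep their odds ratios. Every other edge of $T_n$ joins two distinct components. Hence $P'\in\G_B(T_n)$.

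By \eqref{comp}, $H^2(p_v(\cdot\mid a),p_v(\cdot\mid a_v))\lesssim\Delta_v(a,a_v)$. The edge $uv$ is missing with probability at most $12\theta_v$, and in that case $(u,a)\notin\Lambda$ forces $\theta_v>t(u,a)$. Lemma \ref{sub}, applied on $T$, gives
\[
\E H^2(P,P')\lesssim\eps+\sum_v\ \sum_{a\text{ live}:\ \theta_v>t(u,a)}\lambda_u(a)\,\theta_v\,\Delta_v(a,a_v).
\]
This is $\lesssim\eps$ by \eqref{pay} and \eqref{J}. The proposition now follows from (i).
\end{proof}

\begin{prop}\label{param}
If $T_n=T$ and the second half of the sample satisfies the conclusion of Proposition \ref{prune}, then $H^2(f,f_n)\lesssim\eps$.
\end{prop}

\begin{proof}
Again $\kappa\lesssim\eps$ by Proposition \ref{feas}. Apply Proposition \ref{key} with $\chi_{\iota(v)}=1$ for all $v$. With $u=\pi(v)$, it gives
\[
\sum_v\sum_a\lambda_u(a)\,\pE\big[\alpha(a)^2h_{\iota(v)}(a)\big]\lesssim\eps.
\]
Let $\Lambda$ consist of the dead states and those with $\pE\xi_{u,a}>1/2$. By (i) and (C1), $\sum_\Lambda\lambda_u(a)\lesssim\eps$.

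Let $(u,a)\notin\Lambda$ and write $\xi=\xi_{u,a}$. By (ii), (iii) and (C1), $\alpha\ge1/2-2\eta-\xi\ge1/4-\xi$. At the root, $\alpha\ge\mu(G)-\kappa\ge1/4$. Since $\alpha^2\ge\alpha/2-1/16$ and $\xi$ is Boolean,
\[
\alpha^2h\ge(1-\xi)\alpha^2h\ge(1-\xi)h/16.
\]
The Cauchy--Schwarz inequality for $\pE$, applied to \eqref{rows}, now gives
\[
\|p_v(\cdot\mid a)-\hat q_v(\cdot\mid a)\|_v^2\le\frac{\pE[(1-\xi)h]}{\pE[1-\xi]}\le32\,\pE[\alpha^2h].
\]
All rows satisfy $\hat q_v\le K\lambda_v$. By \eqref{comp},
\[
H^2\big(p_v(\cdot\mid a),\hat q_v(\cdot\mid a)\big)\lesssim\|p_v(\cdot\mid a)-\hat q_v(\cdot\mid a)\|_v^2+\sum_{b\notin\Omega_v}\lambda_v(b).
\]
Lemma \ref{sub} and (i) complete the proof.
\end{proof}

To prove Theorem \ref{main}, apply Proposition \ref{struct} with $P^0$ a best approximation to $f$ in the compact set $\G_B$. Then condition on $T_n$, and apply Proposition \ref{param} with $P^0$ a best approximation in $\G_B(T_n)$. Both bounds are linear in $\eps$, and the two exceptional events have probability at most $\delta$ each. Taking expectations gives the theorem. \qed

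\begin{proof}[Proof of Corollary \ref{cont}]
Given $g\in\G_B$, let $g^k$ be the tree density whose edge marginals are the cell averages of those of $g$. Integrating \eqref{odds} over cells shows that $g^k\in\G_B$. Binning does not increase $H$, so Theorem \ref{main} and the triangle inequality give $\E H^2(f,f_n)\lesssim H^2(f,g^k)+\delta$. By Lebesgue differentiation, $g^k\to g$ almost everywhere on $\{g>0\}$, and hence in $L_1$. In the Lipschitz case, the rows of $g$ and $g^k$ are at least $B^{-1/2}$ and differ by $\lesssim L/k$. The chain rule then gives $H^2(g,g^k)\le\KL(g,g^k)\lesssim dL^2/k^2$.
\end{proof}

\begin{lemma}\label{mix}
The class $\G_B(T)$ is closed under conditioning on product sets. Every $P\in\G_B(T)$ has the following properties.

(a) If $v\notin U$, then $B^{-|U|}\le P(x_v\mid x_U)/P_v(x_v)\le B^{|U|}$ on the support of $P$, which is a product set.

(b) For $|U|\le4$, let $\gamma(v,U)=\sum_j(1-1/B)^{\operatorname{dist}(v,j)}$, summed over the $j\in U$ in the subtree rooted at $v$. Then $\sum_v\gamma(v,U)\le4B$. If $(v,S)$ is valid, $s=s(X_v,X_S)$ has $\E[s\mid X_S]=0$, and $F=F(X_U)$, then
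\[
|\E sF|\lesssim\gamma(v,U)\sqrt{\E s^2\,\E F^2}.
\]
\end{lemma}

\begin{proof}
Conditioning on a product set preserves the Markov property. It multiplies each edge marginal by a function of the form $r(a)r'(b)$, so it also preserves \eqref{odds}.

Summing \eqref{odds} over two of its arguments gives $P_uP_v/B\le P_{uv}\le BP_uP_v$ on edges. Thus each edge kernel, in either direction, contracts total variation by the factor $1-1/B$. Let $j\ne v$, and let $u$ be the neighbor of $v$ towards $j$. The ratio $r=P(x_v\mid x_j)/P_v(x_v)$ is the conditional mean, given $x_j$, of a function of $X_u$ with values in $[1/B,B]$ and mean $1$. Therefore
\begin{equation}\label{ratio}
1/B\le r\le B,\qquad|r-1|\le B(1-1/B)^{\operatorname{dist}(v,j)-1}.
\end{equation}
By the closure property, \eqref{ratio} also holds after conditioning on other coordinates. Adding the vertices of $U$ one at a time proves (a).

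In (b), the bound on $\sum_v\gamma(v,U)$ is a geometric series over the ancestors of each $j\in U$. If $v\in U$, then $\gamma(v,U)\ge1$ and Cauchy--Schwarz suffices. Otherwise, add the vertices of $U\setminus S$ to the conditioning one at a time. Non-descendants of $v$ do not change the law of $X_v$, because the index is valid. Each descendant changes it by a ratio satisfying \eqref{ratio}. Hence $|\E[s\mid X_{S\cup U}]|\lesssim\gamma(v,U)\,\E[\,|s|\mid X_S]$, and Cauchy--Schwarz applies again.
\end{proof}

\begin{lemma}\label{heavy}
Let $\nu$ be a finite measure on $[k]^d$ with $\nu_{uv}\le L\nu_u\nu_v+s/(dk)^2$ for $u\ne v$. Let $r\ge0$ satisfy $\nu(r^2)\le s\le t^2/(2L)$, where $0<t\le1$. The states with $\nu(r\I_{\{x_v=a\}})>t\nu_v(a)$ have total $\nu$-weight at most $4s/t^2$.
\end{lemma}

\begin{proof}
Let $m$ be their total weight, and let $N(x)$ count those used by $x$. Then
\[
t^2m^2\le\nu(rN)^2\le s\,\nu(N^2)\le s(m+Lm^2+s).
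\]
So $t^2m^2\le2s(m+s)$, which implies the claim.
\end{proof}

Reducing a sparse graph by removing leaves and long threads is a familiar technique, known as path degeneracy; see \cite{LO}. The next lemma is a weighted, randomized form of it.

\begin{lemma}\label{round}
The rounding procedure is well defined, and the kept edges form a forest. For every vertex $u$ and every $t\ge0$,
\[
\PROB\{\text{some edge }e\ni u\text{ with }\theta_e\le t\text{ is not in }T_n\}\le12t.
\]
\end{lemma}

\begin{proof}
The inequalities of the spanning tree polytope give $\sum_{e\in E}\theta_e\ge|E|-|U|+1$ for every nonempty subgraph $(U,E)$. In particular, a cycle has weight at least $1$. Consider a component of minimum degree at least two that is not a cycle. If it has $n'$ vertices of degree at least three and $m'$ threads, then $m'\ge3n'/2$. Its weight is at least $m'-n'+1>m'/3$, so some thread has weight above $1/3$. Without its first and last edges, this thread still has weight above $1/6$.

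Thus a rule always applies, and in any one step an edge $e$ is discarded with probability at most $6\theta_e$. An edge at $u$ can be discarded only when $u$ has degree two and lies inside the chosen cycle or thread. After that step, rule 1 removes all remaining edges of the cycle or thread. So $u$ is exposed in at most one step, through at most two edges. This proves the bound for $t<1/12$, and for larger $t$ it is trivial. Finally, the kept edges contain no cycle, since the first edge of a cycle to be kept would have had no endpoint of degree one.
\end{proof}

\begin{lemma}\label{sub}
Let $P$ and $Q$ be tree densities on the same tree, with rows $p_v(\cdot\mid a),q_v(\cdot\mid a)\lesssim\lambda_v$. For any set $\Lambda$ of states,
\[
H^2(P,Q)\lesssim\sum_{(u,a)\in\Lambda}\lambda_u(a)+\sum_v\sum_{a:(\pi(v),a)\notin\Lambda}\lambda_{\pi(v)}(a)\,H^2\big(p_v(\cdot\mid a),q_v(\cdot\mid a)\big).
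\]
\end{lemma}

\begin{proof}
Let $Q'$ use the rows of $P$ at parent states in $\Lambda$, and the rows of $Q$ elsewhere. The marginals of $P$, $Q$ and $Q'$ are $\lesssim\lambda_v$. Since $Q=Q'$ at points that avoid $\Lambda$, $\|Q-Q'\|$ is $\lesssim$ the first sum. Let $R$ have as its rows the averages of the rows of $P$ and $Q'$. We have $\KL(p,\frac{p+q}2)\le\sum\frac{(p-q)^2}{2(p+q)}\le H^2(p,q)$. By the chain rule, $\KL(P,R)+\KL(Q',R)$ is therefore $\lesssim$ the second sum. Conclude by $H^2\le\KL$ and the triangle inequality.
\end{proof}

\section{Proof of Theorem \ref{lone}}

We linearize $P$ around a preliminary estimate, estimate the linear term by a convex program, and project back onto tree densities.

We have $k\le B$ and $P\in\G_{B^2}$, and we may assume $\eps\le B^{-C}$. By Theorem \ref{main} and Markov's inequality, with probability at least $9/10$ we find a tree density $Q$ with $H^2(P,Q)\lesssim\eps$. All bivariate marginals of $P$ are at least $B^{-2}$, so the rows of $Q$ are at least $B^{-2}/2$. In this section $\|\cdot\|_p$ is the $L_p(Q)$ norm, and $\V$ is the linear span of the functions of two coordinates.

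\begin{lemma}\label{hyper}
For $U\in\V$ and $p\ge2$, we have $\|U\|_p\lesssim p\|U\|_2$. Moreover, $\|U\|_\infty\lesssim d\|U\|_2$.
\end{lemma}

\begin{proof}
A martingale with increments $\Delta_i$, counting its initial value as one of them, satisfies $\|\sum\Delta_i\|_p^2\le(p-1)\sum\|\Delta_i\|_p^2$ \cite{Rio}. Reveal the coordinates with parents before children in the tree of $Q$.

The conditional mean of a function of $(X_i,X_j)$ depends only on the nearest revealed ancestors of $i$ and $j$, a vertex being its own ancestor. Hence, once $X_{\pi(v)}=a$ and $X_v=b$ are fixed, the increment $\Delta_v$ of $U$ is a sum of functions of single coordinates. Given these two values, $Q$ is still Markov on the same tree. The increments of that sum then depend on one edge each, and each attainable value of an edge has probability $\gtrsim1$. So the conditional $L_p$ norm of $\Delta_v$ is $\lesssim\sqrt p$ times its conditional $L_2$ norm. Every pair $(a,b)$ has probability $\gtrsim1$, and therefore $\|\Delta_v\|_p^2\lesssim p\|\Delta_v\|_2^2$. A second use of the martingale inequality proves the first claim.

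For the second claim, take $p=d\log(2B^2)$ and use $Q\ge(2B^2)^{-d}$.
\end{proof}

\emph{Linearization.} The function $L=\log(P/Q)$ lies in $\V$. By Lemma \ref{hyper} and the Paley--Zygmund inequality, $Q(|L|\ge\|L\|_2/2)\gtrsim1$. Hence
\[
H^2(P,Q)=\E_Q(e^{L/2}-1)^2\gtrsim\min(1,\|L\|_2^2),
\]
and so $\|L\|_2\lesssim\sqrt\eps$. By Lemma \ref{hyper} again, $\|e^L-1-L\|_4\le\sum_{j\ge2}\|L\|_{4j}^j/j!\lesssim\eps$. Put $F^*=L-\E_QL$. Since $\E_Qe^L=1$,
\begin{equation}\label{lin}
\|e^L-1-F^*\|_2\lesssim\eps,\qquad\|e^L-1\|_4^2\lesssim\eps.
\end{equation}
Cauchy--Schwarz and Lemma \ref{hyper} now give
\begin{equation}\label{sq}
\big|\E_PU^2-\E_Q(1+F^*)U^2\big|\lesssim\eps\|U\|_2^2\qquad(U\in\V).
\end{equation}

\emph{The convex program.} Let $\mu$ be the empirical measure of a fresh sample. For a suitable $K'\lesssim1$, find weights $w(x)\in[0,1]$ and $F\in\V$ with $\E_QF=0$, $\|F\|_2\le1$ and
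\begin{equation}\label{sdp}
\mu(1-w)\le2\eps,\qquad\mu(wU^2)\le\E_Q(1+F)U^2+K'\eps\|U\|_2^2\quad\text{for all }U\in\V.
\end{equation}
This is a semidefinite program. Its coefficients come from the sample and from marginals of $Q$ on at most six coordinates.

Put $w^*=\min(1,P/f)$, so that $fw^*=\min(f,P)$. Put $s=B^C\log(1/\eps)$ and $\psi(t)=\min\{(s+t)^2,4s^2\}$. The unit ball of $\V$ has dimension at most $(dk)^2$, and its members are bounded by $B^Cd$. By Hoeffding's inequality over a net, a polynomial sample size ensures the following with probability at least $9/10$: the $\mu$-integrals of $w^*$, $w^*U^2$ and $w^*\psi(U)$ are within $\eps$ of their expectations, for all $U\in\V$ with $\|U\|_2\le1$. By \eqref{sq}, $(w^*,F^*)$ is then feasible.

Let $(w,F)$ be any feasible pair. Write $F^*-F=\Delta U$, with $\Delta\ge0$, $\|U\|_2=1$ and $\E_QU=0$. By Lemma \ref{hyper}, $U$ has exponential tails under $Q$. If the constant in $s$ is large enough, then $s\ge|\E_QU^3|$ and
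\[
\E_P\big[(s+U)^2-\psi(U)\big]\le4\|e^L\|_2\,\|U\|_8^2\,Q(|U|>s)^{1/4}\le\eps.
\]
Therefore
\[
\mu\big(w(s+U)^2\big)\ge\mu\big(w^*\psi(U)\big)-8s^2\eps\ge\E_P\psi(U)-Cs^2\eps\ge\E_P(s+U)^2-Cs^2\eps.
\]
Apply \eqref{sq} and \eqref{sdp} to $s+U$ and subtract. We get
\[
\Delta\,(2s+\E_QU^3)=\E_Q(F^*-F)(s+U)^2\lesssim s^2\eps.
\]
Hence $\|F-F^*\|_2\lesssim\eps\log(1/\eps)$.

\emph{Projection.} Let $r$ be $1+F$ truncated to $[1/2,2]$. Truncation is $1$-Lipschitz, and it moves $e^L$ by at most $2(e^L-1)^2$. By \eqref{lin}, $\|r-e^L\|_2\lesssim\eps\log(1/\eps)$. Since $(\sqrt r-e^{L/2})^2\le2(r-e^L)^2$, the density $f'$ proportional to $rQ$ satisfies $H(f',P)\lesssim\eps\log(1/\eps)$.

We can sample from $f'$ by rejection from $Q$. Apply Theorem \ref{main} to $f'$, with $B^2$ in place of $B$ and $\delta=\eps^2$. With probability at least $9/10$, it returns a tree density $\hat f$ with $H(f',\hat f)\lesssim\eps\log(1/\eps)$. Finally, $\|f-\hat f\|\le\eps+2H(P,\hat f)$. \qed

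\section{Proof of Theorem \ref{hard}}

We use the following result of Dinur and Safra \cite{DS}; see also \cite{CMV}. Fix $c'\in(0,1)$. Consider a monotone formula $\bigwedge_i\bigvee_j\bigwedge_{l\in C_{ij}}z_l$ of size $N$ and an integer $s\le N$, and put $W=2^{(\log N)^{1-c'}}$. It is NP-hard to distinguish \emph{positive} instances, where some choice of terms $j(i)$ has $|\bigcup_iC_{i,j(i)}|\le s$, from \emph{negative} instances, where every choice has $|\bigcup_iC_{i,j(i)}|\ge Ws$.

The density will have one group of coordinates for each clause. A shared random value forces each group to be connected in the tree. The vertex through which the group is attached then selects a term.

\emph{Amplifying the gap.} Put $\beta=W^{-1/2}$, and let $p\in(\beta/(2s),\beta/s]$ be a power of $1/2$. Identify the variables with distinct elements of a field $\mathbb F$ of characteristic two and polynomial size, and fix $\mathbb F_0\subset\mathbb F$ of density $p$. Let $Z$ be uniform on $\mathbb F^2$. The random set $\{l:Z_1l+Z_2\in\mathbb F_0\}$ contains the variables pairwise independently, each with probability $p$. Let $E_{ij}$ be the event that it meets $C_{ij}$. By the union bound and Chebyshev's inequality,
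\begin{equation}\label{gap}
\PROB\Big\{\bigcup_iE_{i,j(i)}\Big\}\ \begin{cases}\le\beta&\text{for some choice, in a positive instance,}\\ \ge1-2\beta&\text{for every choice, in a negative instance.}\end{cases}
\end{equation}
The event $E_0=\bigcup_i\bigcap_jE_{ij}$ lies in each of these unions, and its probability can be computed. We may assume $\PROB(E_0)\le\beta$, since otherwise the instance is known to be negative.

\emph{The density.} Let $M=\lceil(N/\beta)^2\rceil$. Let $R$ and the $A_i$ be uniform on $[M]$, independent of each other and of $Z$. Let $f$ be the joint density of
\[
X_0=(Z,R),\qquad X_{ij}=\begin{cases}(A_i,*)&\text{on }E_{ij},\\(A_i,Z,R)&\text{otherwise.}\end{cases}
\]
Both $d$ and $k$ are polynomial in $N$. For the version on $\R^d$, number the symbols, and replace the symbol $a$ by $2a$ plus independent noise with density $(1-|t|)_+$. The symbols can still be read from the coordinates, and the univariate and bivariate marginals are $2$-Lipschitz. The next two propositions hold for both versions.

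\begin{prop}\label{yes}
In a positive instance, $\|f-f_T\|\le2\beta$ for some $T$.
\end{prop}

\begin{proof}
Join $0$ to each vertex $(i,j(i))$, and join that vertex to the rest of group $i$. Off $\bigcup_iE_{i,j(i)}$, the symbol of $X_{i,j(i)}$ determines all symbols in its group. So $f_T=f$ on a set of $f$-probability at least $1-\beta$.
\end{proof}

\begin{prop}\label{no}
Let $g$ be any tree density on a tree $T$. If some group is disconnected in $T$, then $\int\min(f,g)\le\beta$. Otherwise, let $(i,j(i))$ be the vertex of group $i$ nearest to $0$. Then
\[
\int\min(f,g)\le1-\PROB\Big\{\bigcup_iE_{i,j(i)}\Big\}+2\beta.
\]
\end{prop}

\begin{proof}
Suppose that $v$ separates $u$ from $u'$ in $T$. Let $Y$ and $Y'$ be $[M]$-valued functions of $X_u$ and $X_{u'}$ that agree on an event $E$. Suppose also that $f(E,\,Y=y,\,X_v\in dx)\le f_v(x)\,dx/M$ for all $y$. Under $g$, the variables $Y$ and $Y'$ are independent given $X_v$. Two applications of Cauchy--Schwarz give
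\begin{equation}\label{copy}
\int_E\min(f,g)\le\int\sum_y\sqrt{\frac{f_v(x)}M\,g_v(x)\,g(Y=y\mid x)\,g(Y'=y\mid x)}\;dx\le M^{-1/2}.
\end{equation}

If group $i$ is disconnected, some vertex $v$ outside it separates two of its members. Under $f$, $A_i$ is independent of $X_v$. Apply \eqref{copy} to the two copies of $A_i$, with $E$ the support of $f$.

Now let all groups be connected. The event $\bigcup_iE_{i,j(i)}\setminus E_0$ is covered by at most $N$ events $E_{i,j(i)}\setminus E_{ij}$, viewed as subsets of the support of $f$. On such an event, $X_0$ and $X_{ij}$ both contain $R$, while the separating vertex $(i,j(i))$ shows only $(A_i,*)$. Since $R$ is independent of $(A_i,Z)$, \eqref{copy} applies to the two copies of $R$. These events contribute at most $NM^{-1/2}\le\beta$ in total, and $E_0$ contributes at most $\beta$.
\end{proof}

In a negative instance, Proposition \ref{no} and \eqref{gap} give $\|f-g\|=2-2\int\min(f,g)\ge2-8\beta$ for every tree density $g$. Since $\beta\to0$ as $N\to\infty$, this and Proposition \ref{yes} prove (a).

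For (b), use the discrete version with $c'=c/2$. In a positive instance, mix every row of $f_T$ with the uniform distribution, giving the latter weight $\beta/d$. The resulting density is within $4\beta$ of $f$ in $L_1$, and it lies in $\G_B$ for $B=\lceil(dk/\beta)^2\rceil=N^{O(1)}$. Run the supposed algorithm with this $B$ and $\delta=\beta$. Since $2^{(\log B)^{1-c}}\beta\to0$, for large $N$ it returns, with probability at least $2/3$, a tree density $g$ with $\|f-g\|\le1$. By Proposition \ref{no}, the tree of $g$ yields a choice of terms with $\PROB\{\bigcup_iE_{i,j(i)}\}\le1/2+2\beta$. This inequality can be checked in polynomial time, and by \eqref{gap} it never holds in a negative instance. Hence NP${}={}$RP. \qed

\end{document}
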